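\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\DTW}{\operatorname{DTW}}
\newcommand{\shrink}{\operatorname{shrink}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sa}{\mathtt{a}}
\renewcommand{\sb}{\mathtt{b}}
\newcommand{\scc}{\mathtt{c}}
\newcommand{\Pat}{\mathsf{P}}
\newcommand{\Txt}{\mathsf{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\setlist{topsep=4pt,itemsep=2pt}
\setlist[enumerate]{label=(\roman*)}
\title{A Short Proof of the Hardness of Approximating\\ Dynamic Time Warping}
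\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Wang recently proved two conditional lower bounds for approximating
dynamic time warping (DTW) on three symbols. For explicit strings of
length $N$, the Gap Block Disjointness hypothesis excludes deterministic
$N^{\kappa\delta}$-approximation in time $O(N^{2-\delta})$ whenever
$\kappa<1/6$. For run-length encoded strings with $n$ and $m$ runs and
lengths $N$ and $M$, the Orthogonal Vectors Hypothesis excludes even
$(N+M)^{1-\eta}$-approximation in time $\widetilde O((nm)^{1-\delta})$.
We give a short, self-contained proof of both theorems with their
original parameters.

One construction serves for both. All runs of the second string are
long, so a cheap alignment amounts to an occurrence of a pattern in a
text. A count modulo four shows that every occurrence exhibits two
orthogonal vectors. Combined with a known extractor, the construction
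also extends the first theorem to $\kappa<1/4$.
\end{abstract}

\section{Introduction}

Dynamic time warping compares two strings while allowing either one to
be stretched. For nonempty strings $X,Y$ of lengths $N,M$, a
\emph{warping path} leads from the cell $(1,1)$ to the cell $(N,M)$ by
steps $(1,0)$, $(0,1)$ and $(1,1)$. A cell $(i,j)$ is an
\emph{equality cell} if $X[i]=Y[j]$ and a \emph{mismatch} otherwise.
Over the uniform metric, $\DTW(X,Y)$ is the smallest number of
mismatches on a warping path. Our alphabet is $\Sigma=\{\sa,\sb,\scc\}$
throughout.

Dynamic programming finds the distance in time $O(NM)$. For $N=M$,
Kuszmaul~\cite{Kus19} obtained a deterministic
$O(N^\delta)$-approximation in time $\widetilde O(N^{2-\delta})$, where
$\widetilde O$ suppresses powers of $\log(N+M)$. If the strings are
given by their $n$ and $m$ maximal runs of equal symbols, time
$\widetilde O(nm)$ suffices for the exact value~\cite{BGMW24}.

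Wang~\cite{Wang26} showed that, under suitable hypotheses, a polynomial
speedup in either setting costs a polynomial approximation factor. That
work gives two separate reductions. The first nests AND and OR gates
that are delimited by tags, caps their cost with a further gadget, and
protects the results with guards. The second passes through a
regular-expression problem with eight kinds of factors. We show that a
single, much smaller construction does the work of both.

\subsection{Our results}

\paragraph{Explicit strings.}
The first theorem rests on the Gap Block Disjointness (GBD) hypothesis
of Abboud and Backurs~\cite{AB17}.

\begin{theorem}[Wang~\cite{Wang26}]\label{thm:explicit}
Let $\kappa\in(0,1/6)$ and $\delta\in(0,1)$ be constants. If
Hypothesis~\ref{hyp:gbd} holds, then DTW on two strings in $\Sigma^N$
has no deterministic $N^{\kappa\delta}$-approximation running in time
$O(N^{2-\delta})$.
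\end{theorem}

\paragraph{Run-length encoded strings.}
The second rests on the Orthogonal Vectors Hypothesis (OVH).

\begin{theorem}[Wang~\cite{Wang26}]\label{thm:rle}
Let $\delta>0$, $C\ge1$ and $\eta\in(0,1)$ be constants. If
Hypothesis~\ref{hyp:ov} holds, then neither of the following tasks on
run-length encoded strings over $\Sigma$ can be solved in time
$\widetilde O((nm)^{1-\delta})$.
\begin{enumerate}
\item Approximating DTW within a factor $C$, even if all run lengths lie
in $\{1,H\}$ for some $H=\Theta_C(n+m)$ and $N+M=\Theta_C((n+m)^2)$.
\item Approximating DTW within a factor $(N+M)^{1-\eta}$, even if all
run lengths lie in $\{1,H\}$ for some $H$ and $N+M\le(n+m)^{O(1/\eta)}$.
\end{enumerate}
\end{theorem}

Our contribution is the proof. Both theorems follow from
Proposition~\ref{prop:main}, and their proofs below quote no outside
result beyond textbook facts. As a by-product,
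Corollary~\ref{cor:quarter} replaces $1/6$ by $1/4$ in
Theorem~\ref{thm:explicit}, at the price of citing an extractor. Wang
also derives a consequence for circuits of sublinear depth from gadgets
for general formulas. We do not reprove that corollary.

\subsection{Related work}

Quadratic lower bounds for exact DTW are due to Abboud, Backurs and
Vassilevska Williams~\cite{ABW15} and to Bringmann and
K\"unnemann~\cite{BK15}. They already follow from OVH but were stated
under the Strong Exponential Time Hypothesis, whose refutation has
since been announced (see~\cite{MIT26}). Our reductions do not involve
satisfiability. Boneh, Golan and Kociumaka~\cite{BGK26} proved tight
bounds for exact DTW when the distance is small. Three symbols are
necessary in all of these problems, as binary DTW is solvable in linear
time~\cite{Kus21}.

Several ingredients below are borrowed. Braverman, Charikar, Kuszmaul
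and Yang~\cite{BCKY20} used long runs to force matches in their
communication lower bound. From Wang~\cite{Wang26} we keep the use of two
run lengths, the charging of cost to disjoint strips, the amplification
by translates of a small-bias set, and the final choices of the long
run length. That amplification comes from~\cite{AGHP92,BV14}. Writing
one list twice in order to realize every cyclic shift is taken
from~\cite{AB17}, and short dummy gadgets that absorb unused parts of
the other string appear in~\cite{BGK26,Wang26}.

Backurs and Indyk~\cite{BI16} introduced the principle behind our
orthogonality test, namely that an orthogonal pair permits a shorter
step and that a match needs such a step. Wang's second reduction adapts
their construction. Day, Kosche, Manea and Schmid~\cite{DKMS22} proved
OVH-hardness of matching with gaps of bounded length, and the placement
problem in Section~\ref{sec:vectors} is of that kind. What we add is a
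direct three-letter encoding of placements, a hard placement instance of
period four, and the observation that this instance also handles
explicit strings.

\section{Technical overview}

\subsection{Long runs and low-cost paths}

Every run that we write has length $1$ or $H$, and every run of $Y$ has
length $H$. A stretch of a warping path with fewer than $H$ mismatches
cannot skip a long run of either string. It can only discard short runs
of $X$. We may therefore regard $X$ as a pattern with mandatory and
optional letters, and $Y$ as an ordinary text.

The text will spell a sequence of vectors. The pattern places a second
sequence of vectors on it, advancing one or two positions at a time, and
each vector must land on one orthogonal to it. Let
$e=(0,\ldots,0,1)$, and suppose that the left vectors $u_i$ end in $0$
and the right vectors $v_j$ end in $1$. Here are two attempts to place
$e,u_1,u_2,u_3,u_4,e$.
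\[
\begin{array}{r|ccccccccccc}
\text{position}&0&1&2&3&4&5&6&7&8&9&10\\
\text{text}&0&v_1&e&v_1&0&v_2&e&v_2&0&v_3&e\\ \hline
\text{no orthogonal pair}&e&&u_1&&u_2&&u_3&&u_4&&\times\\
u_2\perp v_1&e&&u_1&u_2&u_3&&u_4&&e&&
\end{array}
\]
Without an orthogonal pair, every step has length two, and the final $e$
lands on a copy of itself. An orthogonal pair permits two steps of
length one, and then the final $e$ lands on a zero vector. Omitting one
of the $u_i$ has the same effect, so a failed test is cheap to repair.

\subsection{Explicit strings}

In Gap Block Disjointness we are given two lists of $p\ge3$ Boolean
$K\times L$ matrices. A matrix from the first list and a matrix from the
second form a \emph{good} pair if, for some $k$, their $k$-th rows are
orthogonal. A \textsc{No} instance has no good pair. In a \textsc{Yes}
instance, at least a fraction $1-(\log p)^{-10}$ of the $p^2$ pairs is
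good, and we only use that this fraction is at least $1/2$. We take the
hypothesis of~\cite{AB17} in the form used in~\cite{Wang26}.

\begin{hypothesis}[GBD]\label{hyp:gbd}
For all $\varepsilon,\alpha>0$ there is a $c_0>0$ such that
\textsc{Yes} and \textsc{No} instances with $K=\lceil p^\alpha\rceil$
and $L=\lceil c_0\log p\rceil$ cannot be told apart deterministically in
time $O(p^{2-\varepsilon})$.
\end{hypothesis}

We treat each row index $k$ in a separate call, so matrices never have
to be encoded. For some $k$, a \textsc{Yes} instance has many orthogonal
pairs. We gather the vectors into overlapping groups so that almost
every pair of groups contains one, and we concatenate one pattern for
each left group. On a \textsc{No} instance every pattern costs $H$. On a
\textsc{Yes} instance only a few patterns need a repair.

\subsection{Run-length encoded strings}

The Orthogonal Vectors problem~\cite{Wil05} has as input two lists of
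$p$ vectors in $\bits^d$. The question is whether some vector of the
first list is orthogonal to some vector of the second.

\begin{hypothesis}[OVH]\label{hyp:ov}
For all $\varepsilon>0$ there is a $c_0>0$ such that Orthogonal Vectors
with $d=\lceil c_0\log p\rceil$ cannot be solved in time
$O(p^{2-\varepsilon})$, even with bounded-error randomization.
\end{hypothesis}

Here we use the same construction with a single group on each side. The
distance is then at most $n$ or at least $H$, and $H$ can be raised
without adding runs.

\section{Preliminaries}

We work on a word RAM with $\Theta(\log(N+M))$-bit words, and logarithms
are binary. A $C$-approximation of $D$ is a number in $[D,CD]$. For
Boolean vectors, $x\perp y$ means that no coordinate is $1$ in both.

\subsection{Run notation and fixed metrics}

The word $\shrink(w)$ keeps one letter from each run of $w$. A
\emph{text} is a nonempty word over $\Sigma$ in which adjacent letters
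differ. A \emph{pattern} is a text whose letters are each marked
\emph{heavy} or \emph{light}. A pattern $P$ \emph{occurs} in a text $T$
if some word $w$, obtained from $P$ by deleting light letters, has the
property that $\shrink(w)$ is a substring of $T$. Substrings are always
contiguous.

Fix an integer $H\ge2$. The \emph{expansion} of a pattern repeats each
heavy letter $H$ times and each light letter once. The expansion of a
text repeats every letter $H$ times. In both cases, letters correspond
to runs of the expansion.

\begin{remark}
Replacing the uniform metric by another fixed metric on three points
changes DTW by at most a constant factor. A small change in $\kappa$ or
$\eta$, or a larger $C$, absorbs this factor. So, as noted
in~\cite{Wang26}, both theorems carry over to any fixed metric with
three or more points.
\end{remark}

\subsection{Basic facts}

If two strings end in the same letter, appending that letter to one of
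them does not change their distance. Indeed, an old path extends by an
equality cell. Conversely, identifying the new position with its
predecessor turns a new path into an old one with no more mismatches. We
call this operation \emph{padding}.

The next lemma is our only other contact with warping paths.

\begin{lemma}\label{lem:paths}
Let $X$ be the expansion of a pattern $Q$ with $n$ letters, and let $Y$
be the expansion of a text $T$.
\begin{enumerate}
\item If $T$ is obtained from $Q$ by deleting letters, at most $h$ of
them heavy, then $\DTW(X,Y)\le n+hH$.
\item If $Q$ has $W$ disjoint substrings, none of which occurs in $T$,
then $\DTW(X,Y)\ge WH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Align the run of each surviving letter with the run of its copy in
$T$, using only equality cells. Cross the run of each deleted letter
without advancing in $Y$. Every position of a deleted run contributes
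one cell, and there are at most $n+hH$ such positions.

(ii) Fix a warping path, and let $P$ be one of the $W$ substrings. The
\emph{strip} of $P$ consists of the cells of the path whose first
coordinate lies in the expansion of $P$. These cells are consecutive on
the path, and the $W$ strips are disjoint. It suffices to show that $P$
occurs in $T$ if its strip has fewer than $H$ mismatches.

Call a letter of $P$ or $T$ \emph{matched} if its run takes part in an
equality cell of the strip. If the strip visits all positions of a run
of length $H$, then that letter is matched, since otherwise there would
be $H$ mismatches. This applies to every heavy letter of $P$, and to
every letter of $T$ that lies between two matched letters. Hence the
matched letters of $P$ form a word $w$ obtained by deleting light
letters, and the matched letters of $T$ form a substring $T'$. Now read
off the letters of the equality cells of the strip in order. The result
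arises from $w$ by repeating letters, and it also arises from $T'$ by
repeating letters. Thus $\shrink(w)=\shrink(T')=T'$.
\end{proof}

\section{Hardness for explicit strings}

\subsection{Vector gadgets}\label{sec:vectors}

For $y\in\bits^d$, define the \emph{block}
\[
 \tau(y)=\sa\,\scc^{y[1]}\,\sb\;\;\sa\,\scc^{y[2]}\,\sb\;\cdots\;
         \sa\,\scc^{y[d]}\,\sb\;\;\scc .
\]
Any concatenation of blocks is a text, and it contains $\sb\scc$ only at
the ends of its blocks. We turn blocks into patterns in two ways.
\begin{itemize}
\item The \emph{probe} $\rho(x)$ is the block of the complement of $x$,
with every $\scc$ except the last one light and the other $2d+1$ letters
heavy. Deleting light letters from it yields exactly the blocks
$\tau(y)$ with $y\perp x$.
\item The \emph{filler} $\varphi$ is $\tau(1^d)$ with all letters light.
Deleting letters from it can yield any block, as well as the empty word.
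\end{itemize}
For sequences of vectors $\bx=(x_0,\ldots,x_k)$ and
$\by=(y_0,\ldots,y_{f-1})$, put
\[
 \Pat(\bx)=\rho(x_0)\,\varphi\,\rho(x_1)\,\varphi\cdots\varphi\,\rho(x_k),
 \qquad
 \Txt(\by)=\tau(y_0)\tau(y_1)\cdots\tau(y_{f-1}).
\]
A \emph{placement} of $\bx$ in $\by$ is a sequence of positions
$j_0,\ldots,j_k$ such that every \emph{step} $j_i-j_{i-1}$ is $1$ or
$2$, and $x_i\perp y_{j_i}$ for all $i$.

\begin{lemma}\label{lem:encode}
\begin{enumerate}
\item If $\Pat(\bx)$ occurs in $\Txt(\by)$, then $\bx$ has a placement
in $\by$.
\item If $\bx$ has a placement in $\by$, then $\Txt(\by)$ is obtained
from $\varphi^f\,\Pat(\bx)\,\varphi^f$ by deleting light letters.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After the deletions, the pattern reads
$\tau(z_0)\,w_1\,\tau(z_1)\cdots w_k\,\tau(z_k)$, where $z_i\perp x_i$
and each $w_i$ is a subsequence of $\varphi$. Adjacent letters of a
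block differ, so each $\tau(z_i)$ survives shrinking and appears as a
substring of $\Txt(\by)$. It ends in $\sb\scc$, so it ends together with
some block $\tau(y_{j_i})$. Both words begin with $\sa$ and contain
exactly $d$ letters $\sa$, so they coincide, and $y_{j_i}=z_i$. The
positions $j_i$ strictly increase, because the final $\scc$ of one block
cannot merge with the initial $\sa$ of the next. The letters strictly
between blocks $j_{i-1}$ and $j_i$ come from $w_i$, which contains at
most $d$ letters $\sa$. Hence at most one block lies between them.

(ii) Reduce $\rho(x_i)$ to $\tau(y_{j_i})$. Reduce each filler between
two probes to the skipped block if the step is $2$, and to the empty
word if it is $1$. The outer fillers supply the blocks before $j_0$ and
after $j_k$, and the unused ones are deleted.
\end{proof}

\subsection{Encoding a pair of lists}

We now have \emph{left} and \emph{right} vectors in $\bits^d$. Append a
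coordinate $0$ to each left vector and a coordinate $1$ to each right
vector. This does not affect orthogonality between the two sides. From
here on the gadgets are used in dimension $d+1$, so a probe has
$2d+3\le5d$ heavy letters. The vector $e=(0,\ldots,0,1)$ is orthogonal
to every left vector, but not to itself or to any right vector.

For a list $U=(u_1,\ldots,u_g)$ of left vectors and a list
$V=(v_1,v_2,\ldots)$ of right vectors, define
\[
 \widehat U=(e,u_1,\ldots,u_g,e),\qquad
 \widetilde V=(0,v_1,e,v_1,\ \ 0,v_2,e,v_2,\ \ \ldots).
\]
Positions are counted from zero. We call $(U,V)$ \emph{good} if some
vector of $U$ is orthogonal to some vector of $V$, and \emph{bad}
otherwise. Let $V^3$ be the list $V$ written three times.

\begin{lemma}\label{lem:parity}
Let $g\ge2$ be even.
\begin{enumerate}
\item If $(U,V)$ is bad, then $\widehat U$ has no placement in
$\widetilde V$.
\item If $(U,V)$ is good and $|V|=g$, then $\widehat U$ has a placement
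in $\widetilde{V^3}$.
\item If $|V|=g$, then $\widehat U$ with $u_g$ removed has a placement
in $\widetilde{V^3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The positions available to $e$ are exactly the multiples of four. Every
even position is available to every $u_i$. An odd position is available
to $u_i$ exactly when the right vector there is orthogonal to it.

(i) A placement would use only even positions, so all $g+1$ steps would
be $2$. The two copies of $e$ would then be $2g+2\equiv2\pmod4$
positions apart, which is impossible.

(ii) Let $u_i\perp v$ with $v$ in $V$. The middle third of
$\widetilde{V^3}$ contains $v$ at positions congruent to both $1$ and
$3$ modulo four. Choose such a position $j\equiv2i-1\pmod4$ and put
$u_i$ there. Let the two steps adjacent to $u_i$ be $1$, and let all
other steps be $2$. The first $e$ is then at the multiple of four
$j_0=j-(2i-1)$, the last $e$ is at $j_0+2g$, and all terms other than
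$u_i$ are at even positions. Since $4g\le j<8g$, all positions lie in
$[0,12g)$.

(iii) Use the positions $0,2,4,\ldots,2g$.
\end{proof}

\subsection{Combining dense lists}

\begin{proposition}\label{prop:main}
Let $U_1,\ldots,U_W$ and $V_1,\ldots,V_W$ be lists of $g$ vectors each
in $\bits^d$, where $g\ge2$ is even, and let $H\ge2$. In time $O(Wgd)$
one can construct run-length encodings of strings $X,Y$ over $\Sigma$,
both ending in $\scc$. Their run counts $n,m=\Theta(Wgd)$ do not depend
on $H$. The runs of $X$ have length $1$ or $H$, and those of $Y$ have
length $H$. Moreover:
\begin{enumerate}
\item If all pairs $(U_i,V_j)$ are bad, then $\DTW(X,Y)\ge WH$.
\item If at most $\theta W^2$ of them are bad, then
$\DTW(X,Y)\le n+5\theta WdH$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $P_i=\Pat(\widehat{U_i})$, $T_j=\Txt(\widetilde{V_j^3})$ and
$F=\varphi^{12g}$. Let $X$ and $Y$ be the expansions of the pattern and
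the text
\[
 Q=F^W\,(FP_1F)(FP_2F)\cdots(FP_WF)\,F^W,\qquad
 T=T_1\cdots T_W\;T_1\cdots T_W .
\]
Each of $Q$ and $T$ consists of $\Theta(Wg)$ blocks of length
$\Theta(d)$, which gives the claims about size and form.

(i) We have $T=\Txt(\widetilde V)$ for a list $V$ all of whose vectors
come from $V_1,\ldots,V_W$. Each $(U_i,V)$ is bad, so by
Lemmas~\ref{lem:parity}(i) and~\ref{lem:encode}(i) no $P_i$ occurs in
$T$. Apply Lemma~\ref{lem:paths}(ii).

(ii) Read the indices of $V_j$ and $T_j$ modulo $W$. By averaging, there
is a shift $\sigma\in\{0,\ldots,W-1\}$ such that at most $\theta W$ of
the pairs $(U_i,V_{i+\sigma})$ are bad. We obtain $T$ from $Q$ by
deletions. The initial $F^W$ yields $T_1\cdots T_\sigma$, and the final
$F^W$ yields $T_{\sigma+W+1}\cdots T_{2W}$. If $(U_i,V_{i+\sigma})$ is
good, then $FP_iF$ yields $T_{i+\sigma}$ with no heavy deletion, by
Lemmas~\ref{lem:parity}(ii) and~\ref{lem:encode}(ii). If it is bad,
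first delete the probe of the last vector of $U_i$ and the filler after
it, and then use Lemma~\ref{lem:parity}(iii) in the same way. At most
$\theta W\cdot5d$ heavy letters are deleted in total. Apply
Lemma~\ref{lem:paths}(i).
\end{proof}

\subsection{Density amplification}

To make $\theta$ small we use the standard hitting property of
small-bias sets~\cite{BV14}, with the construction of Alon, Goldreich,
H{\aa}stad and Peralta~\cite{AGHP92}. We include the proof.

\begin{lemma}\label{lem:hit}
Given $\ell\ge1$ and $\mu,\theta\in(0,1)$, one can deterministically
construct a list $S$ of $g=O(\ell^2/(\mu\theta))$ vectors in
$\F_2^\ell$, with $g$ even, in time $g\,(\ell\log g)^{O(1)}$, such that
the following holds. If $G\subseteq\F_2^\ell$ has density at least
$\mu$, then $z+S$ is disjoint from $G$ for at most a fraction $\theta$
of all $z\in\F_2^\ell$.
\end{lemma}

\begin{proof}
Take the least $r\ge1$ with $g=4^r\ge\ell^2/(\mu\theta)$. Construct the
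field $\F_{2^r}$ by exhaustive search, and identify it with $\F_2^r$.
Let $S$ list the vectors $(\langle x^i,y\rangle)_{0\le i<\ell}$ for all
$x,y\in\F_{2^r}$. For nonzero $a\in\F_2^\ell$, the inner product of $a$
with this vector is $\langle\sum_i a_ix^i,y\rangle$. It is balanced over
$y$ unless $x$ is one of the fewer than $\ell$ roots of
$\sum_i a_ix^i$. Hence $b(a)=\mathbb E_{s\in S}(-1)^{\langle a,s\rangle}$
satisfies $b(a)^2\le\ell^2/4^r\le\mu\theta$.

Let $f$ be the indicator of $G$, let $\mu_0\ge\mu$ be its mean, and put
$f_S(z)=\mathbb E_{s\in S}f(z+s)$. Then $f_S$ has mean $\mu_0$, and its
Fourier coefficient at $a\ne0$ is $b(a)\hat f(a)$. By Parseval's
identity, its variance is at most
$\mu\theta\sum_a\hat f(a)^2=\mu\theta\mu_0$. Chebyshev's inequality
gives $\Pr_z[f_S(z)=0]\le\mu\theta\mu_0/\mu_0^2\le\theta$.
\end{proof}

\subsection{Fine-grained consequences}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
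Suppose that the approximation algorithm exists. Since
$3\kappa\delta<\delta/2$, we can fix $\beta$ with
$1/(1-3\kappa\delta)<\beta<2/(2-\delta)$. Then
$1+3\kappa\delta\beta<\beta$, so there are rationals
$\gamma>\kappa\delta\beta$ and $\alpha>0$ with
\[
 1+3\gamma+2\alpha<\beta,\qquad \alpha+\beta(2-\delta)<2 .
\]
Take a GBD instance with this $\alpha$, any fixed $c_0$, and large $p$.
Extend both lists to length $W=2^t\in[p,2p)$ by repeating entries, and
index them by $\F_2^t$. Put $q=\lceil p^\gamma\rceil$. Let
$S\subseteq\F_2^t\times\F_2^t$ be the list from Lemma~\ref{lem:hit} for
$\ell=2t$, $\mu=1/(8K)$ and $\theta=1/(10qL)$. Its length is
$g=O(qKLt^2)$.

For each $k\in\{1,\ldots,K\}$ in turn, let $u_i$ and $v_j$ be the $k$-th
rows of the $i$-th left matrix and the $j$-th right matrix. Apply
Proposition~\ref{prop:main} to the lists
\[
 U_i=(u_{i+s})_{(s,s')\in S},\qquad V_j=(v_{j+s'})_{(s,s')\in S}
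 \qquad(i,j\in\F_2^t),
\]
with $H=\lceil2qn/W\rceil+1=O(qgL)$. Write out both strings and pad the
shorter one. Their common length is
\[
 N\le(n+m)H=O(Wqg^2L^2)\le p^{1+3\gamma+2\alpha+o(1)}\le p^\beta .
\]
Run the algorithm, whose approximation factor is $N^{\kappa\delta}\le q$.
Answer \textsc{Yes} if the estimate is below $WH$ for some $k$.

On a \textsc{No} instance, all pairs $(U_i,V_j)$ are bad for every $k$,
so every estimate is at least $WH$. On a \textsc{Yes} instance, there is
a $k$ for which $G=\{(i,j):u_i\perp v_j\}$ has at least
$p^2/(2K)\ge\mu W^2$ elements. The pair $(U_i,V_j)$ is good whenever
$(i,j)+S$ meets $G$, so at most $\theta W^2$ pairs are bad. The estimate
for this $k$ is at most
\[
 q\,(n+5\theta WLH)=qn+WH/2<WH .
\]

Each of the $K$ rounds takes time $O(p^{\beta(2-\delta)})$, including
the construction. The total is $O(p^{2-\varepsilon})$ with
$\varepsilon=2-\alpha-\beta(2-\delta)>0$. Neither $\alpha$ nor
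$\varepsilon$ depends on $c_0$, so Hypothesis~\ref{hyp:gbd} fails.
\end{proof}

Proposition~\ref{prop:main} accepts any grouping of the vectors, and
smaller groups give a better constant. The following corollary is not
needed for either theorem.

\begin{corollary}\label{cor:quarter}
Theorem~\ref{thm:explicit} holds for every $\kappa\in(0,1/4)$.
\end{corollary}

\begin{proof}
Guruswami, Umans and Vadhan~\cite{GUV09} proved the following. For every
constant $\zeta\in(0,1)$, all integers $1\le h\le\ell$ and all $\xi>0$,
there is a polynomial-time computable map $E(z,y)$, with
$z\in\bits^\ell$, a seed $y$ of $O_\zeta(\log(\ell/\xi))$ bits, and at
least $(1-\zeta)h$ output bits, whose output is within statistical
distance $\xi$ of uniform whenever $z$ has min-entropy at least $h$ and
$y$ is independent and uniform.

We change only the grouping in the preceding proof. Take
$h=\lceil t/(1-\zeta)\rceil$, $\ell=h+\lceil\log(2/\theta)\rceil$ and
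$\xi=\mu/4$, and keep $t$ output bits. For $z\in\bits^\ell$, let $U_z$
and $V_z$ list the left and right vectors with indices $E(z,y)$, as $y$
ranges over the seeds. A set of indices of density at least $\mu/2$ is
missed by fewer than $2^h$ values of $z$, since otherwise the uniform
distribution on those values would contradict the property of $E$. This
is at most a fraction $\theta/2$ of all $z$. If $G$ has density at least
$\mu$, then at least a fraction $\mu/2$ of the left vectors are each
orthogonal to at least a fraction $\mu/2$ of the right vectors. All but
a fraction $\theta/2$ of the $U_z$ contain such a left vector, and all
but a fraction $\theta/2$ of the $V_{z'}$ contain a vector orthogonal to
it. So again at most a fraction $\theta$ of the pairs is bad.

Now $W=2^\ell=O(p^{1/(1-\zeta)}qL)$ and $g=(K\log p)^{O_\zeta(1)}$, and
therefore
\[
 N=O(Wqg^2L^2)\le p^{1/(1-\zeta)+2\gamma+O_\zeta(\alpha)+o(1)} .
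\]
Since $\kappa<1/4$, we can choose
$1/(1-2\kappa\delta)<\beta<2/(2-\delta)$ and then
$\gamma>\kappa\delta\beta$ with $1+2\gamma<\beta$. Taking first $\zeta$
and then $\alpha$ small enough gives $N\le p^\beta$ and
$\alpha+\beta(2-\delta)<2$. The rest of the proof is unchanged.
\end{proof}

\section{Hardness for run-length encoded strings}

\begin{proof}[Proof of Theorem~\ref{thm:rle}]
We may assume $\delta<1$. Take an Orthogonal Vectors instance with
$d=\lceil c_0\log p\rceil$, where $c_0$ is given by
Hypothesis~\ref{hyp:ov} for $\varepsilon=\delta$. Repeat one vector in
each list if necessary to make $p$ even. Apply
Proposition~\ref{prop:main} with $W=1$, $g=p$ and the two lists as $U_1$
and $V_1$. Then $n,m=\Theta(pd)$ and $mH\le N+M\le(n+m)H$. The distance
is at most $n$ if there is an orthogonal pair, and at least $H$
otherwise.

For (i), take $H=\lceil C\rceil(n+m)$, so that
$N+M=\Theta_C((n+m)^2)$. If there is an orthogonal pair, the estimate is
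at most $Cn<H$.

For (ii), take $H=(n+m)^k$ with $k=\lceil2/\eta\rceil$, so that
$N+M\le(n+m)^{k+1}$. If there is an orthogonal pair, the estimate is at
most
\[
 n\,(N+M)^{1-\eta}\le(n+m)^{k+2-(k+1)\eta}<H .
\]

In both cases, comparing the estimate with $H$ decides the instance.
Since $\log(N+M)=O(\log p)$, the total time is
$O(pd)+p^{2-2\delta}(\log p)^{O(1)}=O(p^{2-\delta})$, contrary to
Hypothesis~\ref{hyp:ov}.
\end{proof}

\section*{AI assistance}
The proofs and the text of this paper were produced by Claude, an AI
model made by Anthropic. They have not been formally verified.

\end{document}
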